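\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\XX}{\mathbb X}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\ee}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cond}[1]{\vskip0.2cm\noindent\textbf{#1}\ }

\begin{document}
\title[Conditioned products of random matrices]{Conditioned limit theorems for products of random matrices under optimal moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

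\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a product of i.i.d.\ random elements of $GL(d,\RR)$ whose law is strongly irreducible, preserves no Euclidean norm, and has a finite first logarithmic moment and zero top Lyapunov exponent. Let $\tau_v$ be the time at which $G_nv$ enters the unit ball. Grama, Le Page and Peign\'e found the asymptotic of $\PP(\tau_v>n)$, and the Rayleigh limit for $n^{-1/2}\log\|G_nv\|$ given $\tau_v>n$, assuming proximality and an exponential moment. We prove that these conclusions hold if and only if $\log\|g_1\|$ is square integrable. Proximality is not needed, and the approximation is uniform over all starting vectors. Under a logarithmic moment of order $2+\delta$, $0<\delta\le1$, we obtain the optimal rate $n^{-\delta/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\VV=\RR^d$, $d\ge1$, carry its Euclidean norm, and let $\mathbb G=GL(d,\RR)$ carry the operator norm. Put $N(g)=\max\{\|g\|,\|g^{-1}\|\}$. We fix a probability measure $\mu$ on $\mathbb G$ and independent matrices $g_1,g_2,\dots$ of law $\mu$, and we write $G_n=g_n\cdots g_1$, $G_0=I$. Let $\Gamma_\mu$ be the closed semigroup generated by the support of $\mu$. For $v$ in the complement $\BB^c$ of the closed unit ball $\BB$, let
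\[
\tau_v=\min\{n\ge1:\ G_nv\in\BB\}.
\]
Grama, Le Page and Peign\'e \cite{GLP} proved that, for a positive function $V$ and a constant $\sigma>0$,
\begin{gather}
\PP(\tau_v>n)\sim\frac{2V(v)}{\sigma\sqrt{2\pi n}}\quad\text{as }n\to\infty,\label{i1}\\
\lim_{n\to\infty}\PP\Big(\frac{\log\|G_nv\|}{\sigma\sqrt n}\le t\ \Big|\ \tau_v>n\Big)=1-e^{-t^2/2},\qquad t\ge0.\label{i2}
\end{gather}
They assume that $\log N(g_1)$ has an exponential moment, that $\Gamma_\mu$ is strongly irreducible and proximal, that the top Lyapunov exponent vanishes, and that for some $\delta_0>0$
\begin{equation}\label{P5}
\inf_{\|s\|=1}\mu\big(g:\log\|gs\|>\delta_0\big)>0 .
\end{equation}

Grama, Lauvergnat and Le Page \cite{GLL,GLL2} removed \eqref{P5}, described the support of $V$, and obtained a rate $n^{-\ee}$ with a small $\ee>0$. Grama, Quint and Xiao \cite{GQX1,GQX2} proved conditioned local limit theorems. For walks on $\mathbb G$, all these works use the spectral gap that comes from proximality and an exponential moment. More is known for sums of independent real variables. There a finite variance suffices for \eqref{i1} and \eqref{i2}; see Denisov, Sakhanenko and Wachtel \cite{DSW} and the references therein. Grama and Xiao \cite{GX} gave a heat kernel approximation valid for all starting points, and Denisov, Tarasov and Wachtel \cite{DTW1,DTW2} obtained the rate $n^{-1/2}$ under a third moment. For walks and Markov chains in cones see \cite{DW,DZ}. The purpose of this paper is to find the exact moment condition and the exact rate for products of matrices.

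We now list our conditions. The first one is the usual hypothesis of the law of large numbers.

\cond{C1.}\emph{$\int\log N(g)\,\mu(dg)<\infty$.}

\cond{C2 (Strong irreducibility).}\emph{No finite union of proper non-zero subspaces of $\VV$ is invariant under $\Gamma_\mu$.}

\cond{C3.}\emph{The top Lyapunov exponent $\gamma_\mu=\lim_n\frac1n\EE\log\|G_n\|$ is zero.}

\cond{C4 (Non-degeneracy).}\emph{$\Gamma_\mu$ preserves no Euclidean norm on $\VV$.}

\vskip0.2cm
Condition \textbf{C4} is automatic if $d\ge2$ and $\Gamma_\mu$ is proximal, that is, contains a matrix with a simple eigenvalue strictly dominating the others in modulus. If \textbf{C4} fails, then $\tau_v=\infty$ for all large $v$. The next condition does not involve $g^{-1}$. The last one is used only for the rate.

\cond{C5.}\emph{$\int(\log\|g\|)^2\,\mu(dg)<\infty$.}

\cond{C6.}\emph{$\int(\log N(g))^{2+\delta}\,\mu(dg)<\infty$ for some $\delta\in(0,1]$.}

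\vskip0.2cm
Assume \textbf{C1--C4}. We show that \eqref{i1} and \eqref{i2} hold for all large $v$ \emph{if and only if} \textbf{C5} holds. In that case they hold whenever $V(v)>0$, and they are part of one approximation which is uniform in $v\in\BB^c$. Under \textbf{C6} the relative error is $O(n^{-\delta/2})$, and this exponent cannot be improved. In the Appendix we show that \textbf{C1} cannot be replaced by moments of all orders less than $1$, and that \textbf{C2} cannot be replaced by irreducibility. We do not know whether the moment of $\log\|g^{-1}\|$ in \textbf{C6} can be lowered without losing the rate.

The proofs use neither a spectral gap nor a strong approximation. We first pass to a proximal representation built from quadratic forms. There we use the martingale of Benoist and Quint \cite{BQ}, which we control by the tail estimates of P\'eneau \cite{Pe1}. A large cancellation in a product requires two ill-conditioned factors, so cancellations have twice as many moments as $\log N(g)$; this effect was exploited by P\'eneau \cite{Pe2} for stable limits. Under \textbf{C5} the conditional variances of the martingale may still be infinite, and the main step is a bound on its overshoot which tolerates this. Working with the invariance principle alone follows \cite{DSW}. For the rate we start from the reflection identity used in \cite{DTW1}, and replace the local estimates of that paper by a recursion and a comparison with the heat equation. The two recent results that we use without proof are Proposition \ref{Peneau}, from \cite{Pe1}, and, for the rate only, Proposition \ref{BE}, due to Cai, Shao, Xiao and Zhang \cite{CSXZ}.

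Throughout, $c$ denotes a positive constant which may change from line to line. It and the constants in $O(\cdot)$ depend only on $\mu$ and $\delta$. We write $[x]$ and $\lceil x\rceil$ for the lower and upper integer parts, $x^\pm$ for the positive and negative parts, $\EE(X;E)$ for $\EE(X1_E)$, and $\Phi$ for the standard normal distribution function.

\section{Main results}

The sequence $(G_nv)_{n\ge0}$ is a Markov chain on $\VV\smallsetminus\{0\}$. We indicate its starting point by writing $\PP_v$, $\EE_v$, and we always set
\[
S_n=\log\|G_nv\|,\qquad y=S_0=\log\|v\|,\qquad\tau=\tau_v=\min\{n\ge1:S_n\le0\}.
\]
Under \textbf{C1--C5}, $S_n/\sqrt n$ is asymptotically normal with a variance $\sigma^2>0$ (Proposition \ref{FCLT}). Our first theorem provides the harmonic function.

\begin{theorem}\label{ThV}
Assume \textbf{C1--C5}. There is a constant $a\ge1$ such that the following holds.

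\noindent1. For every $v\in\BB^c$ the limit $V(v)=\lim_{n}\EE_v(S_n;\tau>n)$ exists, and
\[
V(v)=\EE_v\big(V(g_1v);\tau>1\big),\qquad(y+1-a)^+\le V(v)\le c(1+y).
\]
The function $s\mapsto V(sv)$ is non-decreasing on $[1,\infty)$, and $V(v)/y\to1$ as $\|v\|\to\infty$.

\noindent2. If $\PP_v(\tau>k,\,S_k>a)>0$ for some $k\ge0$, then $V(v)>0$. Otherwise $V(v)=0$ and $\PP_v(\tau>n)\le ce^{-n/c}$. Under \eqref{P5}, $V(v)\ge(1+y)/c$ on $\BB^c$.
\end{theorem}

For $t\ge0$, $s>0$ and $z\in\RR$ define
\[
u_t(s,z)=\Phi\Big(\frac{z-t}{\sigma\sqrt s}\Big)-\Phi\Big(\frac{-z-t}{\sigma\sqrt s}\Big).
\]
For $z>0$, this is the probability that a Brownian motion of variance $\sigma^2$ started at $z$ stays positive up to time $s$ and ends above $t$. The next theorem is our main result.

\begin{theorem}\label{ThMain}
Assume \textbf{C1--C5}. There is a sequence $\ee_n\to0$ such that, for all $n\ge1$, $v\in\BB^c$ and $t\ge0$,
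\begin{equation}\label{main}
\Big|\PP_v(\tau>n,\ S_n>t)-\frac{V(v)}{y}\,u_t(n,y)\Big|\le\ee_n\min\Big\{1,\frac{1+y}{\sqrt n}\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{ThRate}
Assume \textbf{C2--C4} and \textbf{C6}. Then \eqref{main} holds with $\ee_n=cn^{-\delta/2}$.
\end{theorem}

By Taylor's formula, uniformly in $t\ge0$,
\[
\frac{u_{t\sigma\sqrt n}(n,y)}{y}=\frac{2}{\sigma\sqrt{2\pi n}}\Big(e^{-t^2/2}+O\big(y^2/n\big)\Big).
\]
Hence the two theorems have the following consequence.

\begin{corollary}
Under \textbf{C1--C5}, \eqref{i1} and \eqref{i2} hold for every $v$ with $V(v)>0$. Under \textbf{C6}, for every such $v$, the relative error in \eqref{i1} and the error in \eqref{i2} are at most $c_vn^{-\delta/2}$, uniformly in $t$.
\end{corollary}

The last theorem shows that \textbf{C5} is necessary.

\begin{theorem}\label{ThConv}
Assume \textbf{C1} and \textbf{C2}, and suppose that \textbf{C5} fails. Then there are no $v\in\BB^c$ and no positive numbers $V(v)$, $\sigma$ for which both \eqref{i1} and \eqref{i2} hold.
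\end{theorem}

\section{Reduction to a proximal representation}

Let $\HH$ be the group generated by $\Gamma_\mu$. The representation below is an elementary version of the spherical representation with doubled highest weight \cite{Hel}. The minimal rank argument at the start of the proof is classical; see \cite{BQbook}.

\begin{proposition}\label{Rep}
Assume \textbf{C2}. There are a Euclidean space $\WW$, a continuous representation $g\mapsto\hat g$ of $\HH$ on $\WW$ and a map $\iota:\VV\to\WW$ such that:

\noindent1. For $g\in\HH$ and $v\in\VV$, we have $\iota(gv)=\hat g\,\iota(v)$ and
\[
c^{-1}\|v\|^2\le\|\iota(v)\|\le c\|v\|^2,\qquad c^{-1}\|g\|^2\le\|\hat g\|\le c\|g\|^2.
\]

\noindent2. The image of $\Gamma_\mu$ is strongly irreducible and proximal.

\noindent3. If $\dim\WW=1$, there is a positive definite quadratic form $q_0$ on $\VV$ with $q_0\circ g=\hat g\,q_0$ for all $g\in\HH$.
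\end{proposition}

\begin{proof}
Let $K$ be the closure of $\RR\Gamma_\mu$ in $\operatorname{End}(\VV)$, and let $p$ be a non-zero element of minimal rank in the semigroup $K$. By irreducibility, $pgp\ne0$ for some $g\in\Gamma_\mu$. Replacing $p$ by $pg$, we may assume $p^2\ne0$. By minimality, $p$ is then invertible on $E=\operatorname{Im}p$.

Let $L$ be the closure in $\operatorname{End}(E)$ of $\{(pk)|_E:k\in K\cup\RR I\}$. It is a semigroup stable under scalars. If $b\in L$, then $bp\in K$, so $b$ is zero or invertible. Thus $|\det|$ is bounded below on the unit sphere of $L$, and $\{b\in L:|\det b|=1\}$ is a compact subsemigroup of $GL(E)$. It is therefore a compact group and preserves a Euclidean norm $|\cdot|$ on $E$. All elements of $L$ are similarities for this norm. Put
\[
q_0(v)=|pv|^2,\qquad U=\operatorname{span}\{q_0\circ g:\ g\in\Gamma_\mu\cup\{I\}\}.
\]
The finite-dimensional space $U$ is stable under composition with elements of $\Gamma_\mu$, hence of $\HH$ and of $K$. Since $(pg)|_E$ is a similarity, $q_0\circ g\circ p\in\RR q_0$ for $g\in\Gamma_\mu\cup\{I\}$. So the operator $q\mapsto q\circ p$ on $U$ has image $\RR q_0$, and its eigenvalue on $q_0$ is non-zero. Write $p=\lim\lambda_jp_j$ with $\lambda_j\in\RR$ and $p_j\in\Gamma_\mu$. For large $j$ the operator $q\mapsto q\circ p_j$ has a simple dominant eigenvalue.

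Strong irreducibility means that every normal subgroup $\HH_0$ of finite index in $\HH$ acts irreducibly. Fix such a subgroup. It is irreducible on $\VV$. By Chevalley's theorem \cite{Che}, tensor products of completely reducible representations in characteristic zero are completely reducible, so $\HH_0$ is completely reducible on $U$. Let $U=U'\oplus U''$ be an $\HH_0$-invariant decomposition. Passing to a subsequence, we may assume that all the $p_j$ lie in one coset $g_*\HH_0$. If $h,g\in\HH$ and $hg_*g\in\HH_0$, then composition with $hpg$ preserves $U'$ and $U''$. For $h=g_*^{-1}$ and $g=I$ this operator has image $\RR q_0$. Hence $q_0$ lies in one of the summands, say $U'$. Now let $g\in\Gamma_\mu$. The admissible $h$ form a coset of $\HH_0$, so by irreducibility one of them satisfies $php\ne0$. Then $q_0\circ(hpg)\in U'$ is a non-zero multiple of $q_0\circ g$. Thus $U'=U$, and $\HH_0$ is irreducible on $U$.

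Take $\WW=U^*$ with any Euclidean norm, and set $(\hat gw)(q)=w(q\circ g)$ and $\iota(v)(q)=q(v)$. Claim 2 follows by transposition. The map $\iota$ is equivariant and quadratic. If $\iota(v)=0$, then $pgv=0$ for all $g\in\Gamma_\mu\cup\{I\}$, so $v=0$ by irreducibility. This gives the bounds on $\|\iota(v)\|$ and claim 3. The upper bound on $\|\hat g\|$ is clear, and the lower bound follows from equivariance.
\end{proof}

\begin{remark}
For a non-zero $d\times d$ matrix $D$, put $\iota(D)=\sum_i\iota(De_i)$, where $(e_i)$ is the canonical basis. Since $U$ contains a positive definite form, claim 1 remains true with $D$ in place of $v$. The proofs below then apply without change to the operator norm, that is, to $S_n=\log\|G_nD\|$.
\end{remark}

Let $\XX$ and $\XX^*$ be the projective spaces of $\WW$ and $\WW^*$. We represent their points by unit vectors $w$ and unit linear forms $f$. On $\XX$ we use the distance $\dist(x,x')=\|w\wedge w'\|$. The representatives can be chosen so that $\|w-w'\|\le\sqrt2\dist(x,x')$. Put
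\[
F(r)=\PP\big(\log(\|\hat g_1\|\|\hat g_1^{-1}\|)>r\big).
\]
The following estimates hold for every strongly irreducible and proximal law on $GL(\WW)$, with no moment assumption. They are trivial if $\dim\WW=1$.

\begin{proposition}[P\'eneau {\cite[Theorems 1.3 and 1.7]{Pe1}}]\label{Peneau}
There are $c,\alpha,\beta>0$ such that, with $\zeta(r)=c\sum_{k\ge1}e^{-\beta k}F(r/k)$, for all $n\ge0$, $r\ge0$, all unit $w$ and $f$, and all $x,x'\in\XX$,
\begin{gather}
\PP\big(|f(\hat G_nw)|<e^{-r}\|\hat G_n\|\big)\le ce^{-\beta n}+\zeta(r),\label{coef}\\
\PP\big(\dist(\hat G_nx,\hat G_nx')>2e^{-\alpha n}\big)\le ce^{-\beta n}.\label{contr}
\end{gather}
\end{proposition}

By a change of variables, $\int_0^\infty r^{b-1}\zeta(r)\,dr<\infty$ whenever $\log N(g_1)\in L^b$. Fix an ergodic stationary probability measure $\nu$ on $\XX$, and a stationary probability measure $\nu^*$ on $\XX^*$ for the action $f\mapsto f\circ\hat g$. Integrating \eqref{coef} against $\nu^*$, using $\|f\circ\hat G_n\|\le\|\hat G_n\|$ and letting $n\to\infty$, we get for every unit $w$
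\begin{equation}\label{reg}
\nu^*\big(f:|f(w)|<e^{-r}\big)\le\zeta(r).
\end{equation}

\section{Martingale approximation}

In this section we assume \textbf{C1--C3}. Following \cite{BQ}, we define for $w\in\WW\smallsetminus\{0\}$
\[
h(w)=\int\log|f(w)|\,\nu^*(df).
\]
Clearly $h(\lambda w)=h(w)+\log|\lambda|$. By \eqref{reg} and \textbf{C1}, $|h(w)-\log\|w\||\le c$.

\begin{lemma}\label{Lh}
For every $w\ne0$, $(h(\hat G_nw))_{n\ge0}$ is a martingale. For all unit $w,w'$ and $r>0$,
\begin{equation}\label{Doob}
\PP\Big(\sup_n|h(\hat G_nw)-h(\hat G_nw')|>r\Big)\le c/r.
\end{equation}
\end{lemma}

\begin{proof}
The stationarity of $\nu^*$ gives $\int h(\hat gw)\mu(dg)=h(w)+\lambda$, with the constant $\lambda=\iint\log\|f\circ\hat g\|\,\nu^*(df)\mu(dg)$. Hence $\frac1n\EE\log\|\hat G_nw\|\to\lambda$. For unit $w$, the variables $\frac1n\log(\|\hat G_n\|/\|\hat G_nw\|)$ tend to $0$ in probability by \eqref{coef}, and they are uniformly integrable by \textbf{C1}. So $\lambda=2\gamma_\mu=0$.

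Put $f_n=f\circ\hat G_n/\|f\circ\hat G_n\|$, which has law $\nu^*$ under $\nu^*\otimes\PP$. The martingale in \eqref{Doob} equals $\int(\log|f_n(w)|-\log|f_n(w')|)\,\nu^*(df)$. By \eqref{reg} it is bounded in $L^1$ by $2\int_0^\infty\zeta$, and Doob's inequality applies.
\end{proof}

Let $\mathcal F_n$ be the $\sigma$-algebra generated by $g_1,\dots,g_n$. By Proposition \ref{Rep} we can choose constants $a_0$ and $a$ such that the martingale $M_n=\frac12h(\iota(G_nv))+a_0$ satisfies
\begin{equation}\label{SM}
S_n+1\le M_n\le S_n+a\qquad\text{for all }n\ge0,\ v\ne0.
\end{equation}
Its increments are $\xi_k=M_k-M_{k-1}=\xi(g_k,X_{k-1})$, where
\[
\xi(g,x)=\tfrac12\big(h(\hat gw)-h(w)\big)\quad\text{for }x=\RR w,\qquad X_k=\hat G_kX_0,
\]
and $X_0$ is the direction of $\iota(v)$. The next lemma shows that the part of the tail of $\xi_k$ which is not square integrable disappears exponentially fast in $k$.

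\begin{lemma}\label{Ltail}
Assume also \textbf{C5}. There are non-negative functions $A,B$ such that
\begin{equation}\label{AB}
\int_0^\infty\big(rA(r)+B(r)\big)\,dr<\infty
\end{equation}
and, for every starting point $X_0\in\XX$, $k\ge1$ and $r>0$,
\begin{equation}\label{tail}
\PP(|\xi_k|>r)\le A(r)+e^{-\beta k}B(r).
\end{equation}
Moreover $\sigma^2:=\iint\xi(g,x)^2\mu(dg)\nu(dx)$ is finite.
\end{lemma}

\begin{proof}
For $x=\RR w$ with $\|w\|=1$, let $\ell(g,x)=\log(\|\hat g\|/\|\hat gw\|)$. Then
\[
|\xi(g,x)|\le\big|\log\|g\|\big|+c+\tfrac12\ell(g,x).
\]
By the polar decomposition, there is a unit form $f_g$ with $\|\hat gw\|\ge\|\hat g\||f_g(w)|$ for all $w$. So $\ell(g,x)>r$ implies both $\log(\|\hat g\|\|\hat g^{-1}\|)>r$ and $|f_g(w)|<e^{-r}$. Since $g_k$ is independent of $X_{k-1}$, \eqref{coef} gives
\[
\PP\big(\ell(g_k,X_{k-1})>r\big)\le F(r)\big(ce^{-\beta(k-1)}+\zeta(r)\big).
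\]
Thus \eqref{tail} holds with $A(r)=\PP(|\log\|g_1\||+c>r/2)+F(r)\zeta(r)$ and $B=cF$. By \textbf{C1}, $F$ and $\zeta$ are integrable and $rF(r)$ is bounded. With \textbf{C5} this gives \eqref{AB}. Finally, integrating \eqref{tail} against $\nu$ and letting $k\to\infty$ bounds the tail of $|\xi|$ under $\mu\otimes\nu$ by $A$.
\end{proof}

\begin{proposition}\label{FCLT}
Assume \textbf{C1--C3} and \textbf{C5}. For every sequence $(v_n)$ of non-zero vectors, the processes $n^{-1/2}\log(\|G_{[ns]}v_n\|/\|v_n\|)$, $0\le s\le1$, converge in law to a Brownian motion of variance $\sigma^2$. Under \textbf{C4} we have $\sigma>0$.
\end{proposition}

\begin{proof}
If $X_0$ has law $\nu$ and is independent of the matrices, then $(\xi_k)$ is a stationary ergodic sequence of square integrable martingale differences. Its partial sums satisfy the invariance principle \cite[Theorem 18.3]{Bil}. By \eqref{Doob} and \eqref{SM}, the uniform distance between these partial sums and $(S_k-y)_{k\ge0}$ is tight, uniformly in $v$. This proves the first claim.

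Suppose $\sigma=0$. Then $h(\hat G_nw)=h(w)$ a.s.\ for $\nu$-almost every unit $w$. By continuity, $|\log\|\hat gw\||\le c$ for all $g\in\Gamma_\mu$ and all unit $w$ in the support of $\nu$. This support spans $\WW$, so $c^{-1}\le\|\hat g\|\le c$ on $\Gamma_\mu$. Take $g_0\in\Gamma_\mu$ such that $\hat g_0$ has a simple dominant eigenvalue. This eigenvalue is $\pm1$, so $\hat g_0^{2n}$ tends to a projection $\Pi=f_0(\cdot)w_0$ of rank one. For $g\in\Gamma_\mu$, all the powers $(\Pi\hat g\Pi)^k=f_0(\hat gw_0)^k\Pi$ are limits of elements of the image of $\Gamma_\mu$. Hence $f_0(\hat gw_0)=\pm1$. The forms $f_0\circ\hat g$, $g\in\Gamma_\mu$, span $\WW^*$, so the orbit of $w_0$ is finite. Strong irreducibility forces $\dim\WW=1$, and then $|\hat g|=1$ on $\Gamma_\mu$. By claim 3 of Proposition \ref{Rep}, \textbf{C4} fails.
\end{proof}

From now until the end of Section \ref{secRate} we assume \textbf{C1--C5}. The minimum and the endpoint of a Brownian path have a continuous joint distribution function. So Proposition \ref{FCLT} implies
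\begin{equation}\label{Delta}
\Delta_n:=\sup_{v\in\BB^c}\ \sup_{t\ge0}\big|\PP_v(\tau>n,\ S_n>t)-u_t(n,y)\big|\longrightarrow0 .
\end{equation}
In particular $\tau<\infty$ a.s. Since $u_0(\lceil r^2\rceil,y)\le2\Phi(1/\sigma)-1$ for $y\le r$, there are also $r_0\ge1$ and $\rho<1$ such that
\begin{equation}\label{kill}
\PP_v(\tau>\lceil r^2\rceil)\le\rho\qquad\text{whenever }r\ge r_0\text{ and }0<y\le r.
\end{equation}

\section{Existence of the harmonic function}

Fix $v\in\BB^c$. By \eqref{SM}, $M_k>1$ for $k<\tau$, and $M_\tau\le a$. By optional stopping,
\begin{equation}\label{Lam}
\Lambda_n:=\EE_vM_{n\wedge\tau}^+=M_0+\EE_v(M_\tau^-;\tau\le n).
\end{equation}
This sequence is finite, non-decreasing and at least $1$. We bound the survival probability and the overshoot in terms of $\Lambda_n$, and then deduce a bound on $\Lambda_n$ itself.

\begin{lemma}\label{Lsurv}
For all $n\ge0$, $\PP_v(\tau>n)\le c\Lambda_n/\sqrt{n+1}$.
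\end{lemma}

\begin{proof}
By Proposition \ref{FCLT} there are $\eta>0$ and $n_0\ge1$ such that $\PP_{v'}(|S_{n-[n/2]}|\le\eta\sqrt n)\le\frac12$ for all $v'\ne0$ and $n\ge n_0$. Distinguish whether $M_n>\eta\sqrt n$ or not. Markov's inequality and the Markov property at time $[n/2]$ give, for $n\ge n_0$,
\[
\PP_v(\tau>n)\le\frac{\Lambda_n}{\eta\sqrt n}+\frac12\PP_v(\tau>[n/2]).
\]
Since $[n/2]+1\ge(n+1)/2$ and $\sqrt2/2<1$, the claim follows by induction.
\end{proof}

By \eqref{tail} and the Markov property at time $[k/2]$,
\[
\PP_v(\tau\ge k,\ |\xi_k|>r)\le\PP_v(\tau>[k/2])\big(A(r)+e^{-\beta k/2}B(r)\big).
\]
Summing over $k$ and using Lemma \ref{Lsurv}, we get for $m\ge1$ and $r>0$
\begin{equation}\label{early}
\sum_{k=1}^m\PP_v(\tau\ge k,\ |\xi_k|>r)\le c\Lambda_m\sqrt m\,A(r)+cB(r).
\end{equation}

\begin{lemma}\label{LQ}
For $r\ge r_0$ and $n\ge1$,
\[
Q_n(r):=\sum_{k=1}^n\PP_v\big(\tau\ge k,\ M_{k-1}\le r<|\xi_k|\big)\le c\Lambda_n\,rA(r)+cB(r).
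\]
\end{lemma}

\begin{proof}
Let $m=\lceil r^2\rceil$. The terms with $k\le m\wedge n$ are covered by \eqref{early}, so assume $n>m$. Define the stopping times
\[
\theta_1=\min\{j\ge m:M_j\le r\},\qquad\theta_{i+1}=\min\{j\ge\theta_i+m:M_j\le r\}.
\]
If $k>m$, $\tau\ge k$ and $M_{k-1}\le r$, then $\theta_i<k\le\theta_i+m$ and $\tau>\theta_i$ for some $i$. By \eqref{tail} and the strong Markov property, the terms with $k>m$ contribute at most
\[
\big(mA(r)+cB(r)\big)\sum_{i\ge1}\PP_v(\tau>\theta_i).
\]
On $\{\tau>\theta_i\}$ we have $0<S_{\theta_i}\le r$. So \eqref{kill} gives $\PP_v(\tau>\theta_{i+1})\le\rho\,\PP_v(\tau>\theta_i)$. The last sum is therefore at most $c\,\PP_v(\tau>m)\le c\min\{1,\Lambda_n/r\}$, by Lemma \ref{Lsurv}.
\end{proof}

Put $\omega(R)=\int_R^\infty(rA(r)+B(r))\,dr$. By \eqref{AB}, $\omega(R)\to0$ as $R\to\infty$.

\begin{proposition}\label{Pover}
For all $v\in\BB^c$, $n\ge0$ and $R\ge r_0$,
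\begin{gather}
\Lambda_n\le c(1+y),\qquad\PP_v(\tau>n)\le\frac{c(1+y)}{\sqrt{n+1}},\label{surv}\\
\EE_v(M_\tau^--R)^+\le c(1+y)\,\omega(R).\label{over}
\end{gather}
\end{proposition}

\begin{proof}
On $\{\tau=k\}$, $M_\tau^-$ is at most the length of the interval $[M_{k-1},|\xi_k|)\subset(0,\infty)$. Hence, by Lemma \ref{LQ},
\[
\EE_v\big((M_\tau^--R)^+;\tau\le n\big)\le\int_R^\infty Q_n(r)\,dr\le c\Lambda_n\omega(R).
\]
By \eqref{Lam}, $\Lambda_n\le M_0+R+c\Lambda_n\omega(R)$. Choosing $R$ with $c\omega(R)\le\frac12$ gives the first bound in \eqref{surv}, and Lemma \ref{Lsurv} gives the second. Letting $n\to\infty$ in the display gives \eqref{over}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThV}]
By \eqref{over}, $M_\tau$ is integrable. Set $V(v)=M_0-\EE_vM_\tau$. By optional stopping,
\begin{equation}\label{Vn}
\EE_v(M_n;\tau>n)=V(v)+\EE_v(M_\tau;\tau>n).
\end{equation}
Taking $R=r_0n^{1/4}$ in \eqref{over} and using \eqref{surv}, we find
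\begin{equation}\label{Vtail}
\sup_{v\in\BB^c}\frac{\EE_v(|M_\tau|;\tau>n)}{1+y}\le c\Big(\frac{a+R}{\sqrt n}+\omega(R)\Big)\longrightarrow0 .
\end{equation}
With \eqref{SM} this shows that $V_n(v):=\EE_v(S_n;\tau>n)$ tends to $V(v)$, and $0\le V_n(v)\le c(1+y)$ by \eqref{surv}. The Markov property gives $V_{n+1}(v)=\EE_v(V_n(g_1v);\tau>1)$, so $V$ is harmonic by dominated convergence. Each $V_n(sv)$ is non-decreasing in $s$. The lower bound on $V$ follows from $M_0\ge y+1$ and $M_\tau\le a$. By \eqref{over}, $|V(v)-y|\le2a+R+c(1+y)\omega(R)$, and the choice $R=\sqrt y$ shows that $V(v)/y\to1$.

For claim 2, iterating the harmonic equation gives
\[
V(v)=\EE_v(V(G_kv);\tau>k)\ge\PP_v(\tau>k,\ S_k>a).
\]
If the right side vanishes for all $k$, then $0<S_k\le a$ a.s.\ for all $k<\tau$. Iterating \eqref{kill} gives the exponential bound, and then $V_n(v)\to0$. Under \eqref{P5}, for a fixed $k>a/\delta_0$, the right side is bounded below uniformly in $v$. Combined with $V(v)\ge y+1-a$, this gives the last assertion.
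\end{proof}

\section{Proof of Theorem \ref{ThMain}}

Fix $t\ge0$ and write $u=u_t$. All the estimates below are uniform in $t$. The function $u$ is odd in $z$ and satisfies
\begin{equation}\label{heat}
\partial_su=\tfrac12\sigma^2\partial_z^2u,\qquad|\partial_z^ju(s,z)|\le cs^{-j/2}\quad(0\le j\le4).
\end{equation}
Put $\kappa_n=\partial_zu(n,0)$, so that $|\kappa_n|\le c/\sqrt n$. Since $u$ and $\partial_z^2u$ vanish at $z=0$, Taylor's formula gives, for $0\le k\le n/2$ and $z\in\RR$,
\begin{equation}\label{lin}
|u(n-k,z)-\kappa_nz|\le c\frac{|z|}{\sqrt n}\Big(\frac kn+\min\Big\{1,\frac{z^2}n\Big\}\Big).
\end{equation}
For $1\le m\le n/2$, the Markov property at time $m$, \eqref{Delta}, \eqref{SM} and \eqref{surv} give
\begin{equation}\label{split}
\big|\PP_v(\tau>n,\ S_n>t)-\EE_v\big(u(n-m,M_m);\tau>m\big)\big|\le c\big(\Delta_{n-m}+n^{-1/2}\big)\frac{1+y}{\sqrt m}.
\end{equation}

The non-linear part of $u$ is controlled by the following lemma.

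\begin{lemma}\label{LUI}
There is a sequence $\ee_n'\to0$ such that, for all $v\in\BB^c$ and $m,n\ge1$,
\[
\EE_v\Big(M_m\min\Big\{1,\frac{M_m}{\sqrt n}\Big\};\tau>m\Big)\le c(1+y)\frac{1+y+\sqrt m}{\sqrt n}+\ee'_n .
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the convex function with $\psi(0)=0$ and $\psi'(z)=2\min\{z^+,\sqrt n\}$. Then $\psi\ge0$, and $z\min\{z,\sqrt n\}\le\psi(z)\le z^2$ for $z\ge0$. For all real $z$ and $x$,
\[
\psi(z+x)-\psi(z)-\psi'(z)x\le\min\{x^2,2\sqrt n|x|\}\le4\int_0^{|x|}\min\{r,\sqrt n\}\,dr .
\]
Apply this to the increments of the stopped martingale. By \eqref{early}, \eqref{surv} and \eqref{AB},
\[
\EE_v\psi(M_{m\wedge\tau})\le M_0^2+c(1+y)\sqrt m+c\int_0^\infty\min\{r,\sqrt n\}B(r)\,dr.
\]
Divide by $\sqrt n$. The last term then tends to $0$ by dominated convergence.
\end{proof}

We now prove Theorem \ref{ThMain}. Denote the left side of \eqref{main} by $E_n(v,t)$. It is bounded by a constant, because $V(v)\le c(1+y)$ and $0\le u(n,y)\le\min\{1,cy\}$. Fix $\eta\in(0,\frac12)$. If $y>\eta\sqrt n$, then
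\begin{equation}\label{large}
E_n(v,t)\le\Delta_n+\Big|\frac{V(v)}y-1\Big|.
\end{equation}
This tends to $0$ uniformly in this range, where $\min\{1,(1+y)/\sqrt n\}\ge\eta$.

Let $y\le\eta\sqrt n$ and $m=[\eta^2n]$. Below, $o(1)$ refers to $n\to\infty$ with $\eta$ fixed, and is uniform in $v$ and $t$. By \eqref{lin}, \eqref{surv} and Lemma \ref{LUI},
\[
\big|\EE_v(u(n-m,M_m);\tau>m)-\kappa_n\EE_v(M_m;\tau>m)\big|\le(c\eta+o(1))\frac{1+y}{\sqrt n}.
\]
By \eqref{Vn} and \eqref{Vtail}, $\EE_v(M_m;\tau>m)=V(v)+o(1)(1+y)$. By \eqref{lin} with $k=0$,
\[
\Big|\frac{V(v)}yu(n,y)-\kappa_nV(v)\Big|\le c\eta^2\,\frac{1+y}{\sqrt n}.
\]
The right side of \eqref{split} is $o(1)(1+y)/\sqrt n$. Altogether,
\[
\limsup_{n\to\infty}\ \sup_{v\in\BB^c,\,t\ge0}\frac{E_n(v,t)}{\min\{1,(1+y)/\sqrt n\}}\le c\eta .
\]
As $\eta$ is arbitrary, the theorem follows.\qed

\section{Rate of convergence and proof of Theorem \ref{ThRate}}\label{secRate}

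In this section we assume \textbf{C6}, which implies \textbf{C1} and \textbf{C5}. We use the following Berry--Esseen bound, which is classical when $\dim\WW=1$.

\begin{proposition}[Cai, Shao, Xiao and Zhang {\cite[Theorem 2.1]{CSXZ}}]\label{BE}
Consider a strongly irreducible and proximal law on $GL(\WW)$, $\dim\WW\ge2$, such that $\log N\in L^{2+\delta}$, $0<\delta\le1$. Let $\lambda$ be its top Lyapunov exponent and $\hat G_n$ the associated product. There are $s,c>0$ such that, for all $n\ge1$, unit $w$ and $z\in\RR$,
\[
\big|\PP\big(\log\|\hat G_nw\|-n\lambda\le zs\sqrt n\big)-\Phi(z)\big|\le cn^{-\delta/2}.
\]
\end{proposition}

We apply it to the image of $\mu$. Then $\lambda=0$, and $s=2\sigma$ by Proposition \ref{FCLT}. A bounded perturbation of the walk costs $O(n^{-1/2})$, so Proposition \ref{Rep} gives
\begin{equation}\label{BES}
\sup_{v\ne0}\ \sup_{z\in\RR}\big|\PP_v(S_n-y\le z\sigma\sqrt n)-\Phi(z)\big|\le cn^{-\delta/2}.
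\end{equation}

Put $Z_k=\log N(g_k)+a+r_0$ and $Z=Z_1$, so that $\EE Z^{2+\delta}<\infty$. We have $|\xi_k|\le Z_k$, and each of $S_{\tau-1}$, $1+|S_\tau|$ and $|M_\tau|$ is at most $Z_\tau$. For a set $J$ of non-negative integers and $r\ge r_0$, let
\[
\mathcal G_J(r)=\sum_{k\in J}\PP_v(\tau>k,\ S_k\le r).
\]
Since $Z_{k+1}$ is independent of $\mathcal F_k$, for every $b\ge0$
\begin{equation}\label{ZG}
\EE_v(Z_\tau^b;\ \tau-1\in J)\le\EE\big(Z^b\,\mathcal G_J(Z)\big).
\end{equation}
Moreover, by \eqref{kill} and the Markov property,
\begin{equation}\label{star}
\PP_v(\tau>k,\ S_k\le r)\le c\,\PP_v\big(k<\tau\le k+\lceil r^2\rceil\big).
\end{equation}

\begin{lemma}\label{LZ}
For all $v\in\BB^c$ and $k\ge0$,
\begin{gather*}
\EE_vZ_\tau^\delta\le c,\qquad\EE_vZ_\tau\le c(1+y)^{1-\delta},\qquad\EE_vZ_\tau^{1+\delta}\le c(1+y),\\
\EE_v(Z_\tau;\tau>k)\le c(1+y)(k+1)^{-\delta/2}.
\end{gather*}
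In particular $|V(v)-y|\le c(1+y)^{1-\delta}$.
\end{lemma}

\begin{proof}
For $J=\{k,k+1,\dots\}$ the sum of the bounds \eqref{star} telescopes. With \eqref{surv} we obtain
\[
\mathcal G_J(r)\le c\sum_{j=k}^{k+\lceil r^2\rceil-1}\PP_v(\tau>j)\le c\min\Big\{r^2,\ (1+y)r,\ \frac{(1+y)r^2}{\sqrt{k+1}}\Big\}.
\]
By interpolation, this minimum is at most $(1+y)^{1-\delta}r^{1+\delta}$, and also at most $(1+y)(k+1)^{-\delta/2}r^{1+\delta}$. The four bounds now follow from \eqref{ZG}. The last claim follows from $V(v)=M_0-\EE_vM_\tau$.
\end{proof}

The next lemma is a matrix analogue of the classical rate for the maximum of a random walk \cite{Al}.

\begin{lemma}\label{LDelta}
For all $n\ge1$, $\Delta_n\le cn^{-\delta/2}$.
\end{lemma}

\begin{proof}
Fix $t\ge0$. For $j\ge0$ and $v\ne0$, put $\Theta_j(v)=\PP_v(S_j>t)-\PP_v(S_j<-t)$. By \eqref{BES}, $|\Theta_j(v)-u_t(j,y)|\le cj^{-\delta/2}$ for $j\ge1$. Since $|u_t(j,y)|\le\min\{1,c|y|/\sqrt j\}$, it follows that $|\Theta_j(v)|\le c(1+|y|)^\delta(j+1)^{-\delta/2}$. For $v\in\BB^c$ the strong Markov property gives the reflection identity
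\[
\Theta_n(v)=\PP_v(\tau>n,\ S_n>t)+\EE_v\big(\Theta_{n-\tau}(G_\tau v);\tau\le n\big).
\]
Therefore
\begin{equation}\label{refl}
\Delta_n\le cn^{-\delta/2}+c\sup_{v\in\BB^c}\EE_v\big(Z_\tau^\delta\,(n-\tau+1)^{-\delta/2};\tau\le n\big).
\end{equation}

Put $\Delta^*(s)=\sup_{k\ge s}\Delta_k$. Let $1\le m\le n/2$ and $J=\{n-m,\dots,n-1\}$. We claim that
\begin{equation}\label{window}
\mathcal G_J(r)\le cr^2\Big(\frac mn+\Delta^*(n/2)\Big),\qquad r\ge r_0 .
\end{equation}
If $r^2\le m$, then \eqref{star} gives $\mathcal G_J(r)\le cr^2\,\PP_v(n-m<\tau\le n+m)$. By \eqref{heat}, this probability is at most
\[
u_0(n-m,y)-u_0(n+m,y)+2\Delta^*(n/2)\le cm/n+2\Delta^*(n/2).
\]
Now let $r^2>m$. The Gaussian density $\phi_k$ of variance $\sigma^2k$ satisfies $|\phi_k'|\le c/k$, so
\[
u_0(k,y)-u_r(k,y)=\int_0^r\big(\phi_k(y-z)-\phi_k(y+z)\big)\,dz\le cr^2/k .
\]
Each of the $m$ terms of $\mathcal G_J(r)$ is thus at most $cr^2/n+2\Delta^*(n/2)$. This proves \eqref{window}. Directly from \eqref{BES} we also have $\mathcal G_J(r)\le cmrn^{-\delta/2}$. Inserting these two bounds in \eqref{ZG}, we get
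\begin{equation}\label{window2}
\EE_v(Z_\tau^\delta;\ 0\le n-\tau<m)\le c\min\Big\{\frac mn+\Delta^*(n/2),\ mn^{-\delta/2}\Big\}.
\end{equation}

Let $m_0\ge1$ be an integer and $n\ge2m_0$. We split the expectation in \eqref{refl} according to the value of $n-\tau$. For $n-\tau<m_0$ we use the second bound in \eqref{window2}. For $m/2\le n-\tau<m$, where $m=2^im_0\le n/2$ and $i\ge1$, we use the first one. On the remaining event $n-\tau>n/4$, and we use $\EE_vZ_\tau^\delta\le c$. Summing over $i$ gives
\[
\Delta_n\le cm_0n^{-\delta/2}+cm_0^{-\delta/2}\Delta^*(n/2),
\]
with $c$ independent of $m_0$. Fix $m_0$ so that $cm_0^{-\delta/2}\le\frac12$. After enlarging $c$, we have $\Delta^*(s)\le cs^{-\delta/2}+\frac12\Delta^*(s/2)$ for all $s\ge1$. Since $\Delta^*\le1$ and $2^{\delta/2}<2$, iteration proves the lemma.
\end{proof}

Let $\mathbf P$ be the transition operator of the chain $(X_k)$, and put
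\[
\varphi(x)=\int\xi(g,x)^2\mu(dg)-\sigma^2 .
\]
This function is bounded on $\XX$ and has $\nu$-mean zero.

\begin{lemma}\label{Lvar}
For every integer $l\ge1$, $\ \|\mathbf P^l\varphi\|_\infty\le cl^{-\delta}$ and $\sum_{j<l}\|\mathbf P^j\varphi\|_\infty\le cl^{1-\delta}$.
\end{lemma}

\begin{proof}
Let $s\ge1$, and let $w,w'$ be unit vectors with $\|w-w'\|\le e^{-2s}$. If $|f(w)|\ge e^{-s}$, then $\big|\log|f(w)|-\log|f(w')|\big|\le2e^{-s}$. By \eqref{reg}, the other forms $f$ have $\nu^*$-measure at most $\zeta(s)\le cs^{-2-\delta}$, and both logarithms are bounded in $L^{2+\delta}(\nu^*)$. H\"older's inequality gives $|h(w)-h(w')|\le cs^{-1-\delta}$.

Now suppose $\|w-w'\|\le e^{-4s}$ and $\|\hat g\|\|\hat g^{-1}\|\le e^s$. Then $\|\hat gw-\hat gw'\|\le e^{-3s}\|\hat gw\|$. So the logarithms of the norms of $\hat gw$ and $\hat gw'$ differ by at most $2e^{-3s}$, and the corresponding unit vectors differ by at most $e^{-2s}$. For the directions $x,x'$ of $w,w'$ we obtain $|\xi(g,x)-\xi(g,x')|\le cs^{-1-\delta}$. For all $g,x$ we have $|\xi(g,x)|\le\log N(g)+c$, and therefore
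\[
|\varphi(x)-\varphi(x')|\le cs^{-1-\delta}+c\,\EE(Z^2;cZ>s).
\]
By stationarity, $\|\mathbf P^j\varphi\|_\infty\le\sup_{x,x'}\EE|\varphi(\hat G_jx)-\varphi(\hat G_jx')|$. For large $j$ we use \eqref{contr} and the preceding bound with $s=\alpha j/5$. This gives
\[
\|\mathbf P^j\varphi\|_\infty\le cj^{-1-\delta}+c\,\EE(Z^2;cZ>j).
\]
The first claim follows from Markov's inequality, and the second from $\EE(Z^2\min\{Z,l\})\le l^{1-\delta}\,\EE Z^{2+\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThRate}]
For $y>\sqrt n$ the result follows from \eqref{large} and Lemmas \ref{LZ} and \ref{LDelta}. Let $y\le\sqrt n$ and $n\ge2$. Put $u=u_t$, $m=[n/2]$ and
\[
R_n=(1+y)\,n^{-(1+\delta)/2}.
\]
By \eqref{split} and Lemma \ref{LDelta},
\begin{equation}\label{s1}
\PP_v(\tau>n,\ S_n>t)=\EE_vu(n-m\wedge\tau,M_{m\wedge\tau})-\EE_v\big(u(n-\tau,M_\tau);\tau\le m\big)+O(R_n).
\end{equation}

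\emph{The first term.} For $k<m$, \eqref{heat} and Taylor's formula give
\begin{align*}
u(n-k-1,M_{k+1})-u(n-k,M_k)={}&\xi_{k+1}\,\partial_zu(n-k-1,M_k)\\
&+\tfrac12(\xi_{k+1}^2-\sigma^2)\,\partial_z^2u(n-k-1,M_k)\\
&+O\big(n^{-1-\delta/2}Z_{k+1}^{2+\delta}\big).
\end{align*}
Here we used $\min\{x^2/n,|x|^3/n^{3/2}\}\le|x|^{2+\delta}n^{-1-\delta/2}$. By \eqref{surv},
\begin{equation}\label{sumsurv}
\sum_{k<m}\PP_v(\tau>k)\le c(1+y)\sqrt n .
\end{equation}
With $Y_k=\partial_z^2u(n-k-1,M_k)1_{\{\tau>k\}}$ we thus obtain
\[
\EE_vu(n-m\wedge\tau,M_{m\wedge\tau})=u(n,M_0)+\frac12\sum_{k<m}\EE_v\big(Y_k\varphi(X_k)\big)+O(R_n).
\]
Let $l=\lceil\sqrt n\rceil$ and $\chi=\sum_{j<l}\mathbf P^j\varphi$, so that $\varphi=\chi-\mathbf P\chi+\mathbf P^l\varphi$. Since $|Y_k|\le cn^{-1}1_{\{\tau>k\}}$, the term $\mathbf P^l\varphi$ contributes $O(R_n)$, by Lemma \ref{Lvar} and \eqref{sumsurv}. For $1\le k<m$, \eqref{heat} gives
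\[
\EE_v|Y_k-Y_{k-1}|\le cn^{-3/2}\PP_v(\tau>k-1)+cn^{-1}\PP_v(\tau=k).
\]
The contribution of $\chi-\mathbf P\chi$ equals $\sum_{k<m}\EE_v\big(Y_k(\chi(X_k)-\chi(X_{k+1}))\big)$. Summing by parts, we bound its modulus by
\[
\|\chi\|_\infty\Big(\frac cn+\sum_{k=1}^{m-1}\EE_v|Y_k-Y_{k-1}|\Big)\le cn^{(1-\delta)/2}\,\frac{1+y}n=cR_n .
\]
So the first term on the right of \eqref{s1} is $u(n,M_0)+O(R_n)$.

\emph{The second term.} By \eqref{lin} and $|M_\tau|\le Z_\tau$, it differs from $\kappa_n\EE_vM_\tau$ by at most
\[
cn^{-1/2}\EE_v(Z_\tau;\tau>m)+cn^{-3/2}\EE_v(\tau Z_\tau;\tau\le m)+cn^{-(1+\delta)/2}\EE_vZ_\tau^{1+\delta}.
\]
Since $\EE_v(\tau Z_\tau;\tau\le m)\le\sum_{k<m}\EE_v(Z_\tau;\tau>k)$, each of these three quantities is $O(R_n)$ by Lemma \ref{LZ}.

\emph{Conclusion.} We have $|\partial_zu(n,z)-\kappa_n|\le cz^2n^{-3/2}$, $|M_0-y|\le a$ and $y\le\sqrt n$. Hence $u(n,M_0)=u(n,y)+\kappa_n(M_0-y)+O(R_n)$, and \eqref{s1} becomes
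\[
\PP_v(\tau>n,\ S_n>t)=u(n,y)+\kappa_n\big(V(v)-y\big)+O(R_n).
\]
Finally, by \eqref{lin} and Lemma \ref{LZ},
\[
|V(v)-y|\,\Big|\frac{u(n,y)}y-\kappa_n\Big|\le c(1+y)^{1-\delta}y^2n^{-3/2}\le cR_n .
\]
So we may replace $\kappa_n$ by $u(n,y)/y$ in the preceding display, which gives \eqref{main}.
\end{proof}

\section{Proof of Theorem \ref{ThConv}}

We use Esseen's concentration inequality \cite[Chapter 2]{Pet}. If $T_1,T_2,\dots$ are i.i.d.\ real variables and $\lambda>0$, then, with an absolute constant $C$,
\[
\sup_{z}\PP\big(|z+T_1+\dots+T_n|\le\lambda\big)\le C\lambda\big(n\,\EE\min\{(T_1-T_2)^2,\lambda^2\}\big)^{-1/2}.
\]
In particular, if $\EE T_1^2=\infty$, then for every $K>0$
\begin{equation}\label{Esseen}
\sup_z\PP\big(|z+T_1+\dots+T_n|\le K\sqrt n\big)\longrightarrow0 .
\end{equation}

\begin{lemma}\label{Lfail}
Suppose that, for every $K>0$,
\begin{equation}\label{spread}
\sup_{v\ne0}\PP_v(|S_n|\le K\sqrt n)\longrightarrow0 .
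\end{equation}
Then \eqref{i1} and \eqref{i2} cannot both hold with positive $V(v)$ and $\sigma$.
\end{lemma}

\begin{proof}
By the Markov property at time $[n/2]$ and \eqref{spread},
\[
\PP_v(\tau>n,\ S_n\le\sigma\sqrt n)=o\big(\PP_v(\tau>[n/2])\big).
\]
Under \eqref{i1} and \eqref{i2}, the ratio of these two probabilities would tend to $(1-e^{-1/2})/\sqrt2$.
\end{proof}

It remains to prove \eqref{spread} under the assumptions of Theorem \ref{ThConv}. By \textbf{C1}, the matrices $g_k/\|g_k\|$ have a finite top Lyapunov exponent $\tilde\gamma$. The matrices $\tilde g_k=e^{-\tilde\gamma}g_k/\|g_k\|$ have constant norm and satisfy \textbf{C1--C3} and \textbf{C5}. Write
\[
S_n=y+n\tilde\gamma+\sum_{k=1}^n\log\|g_k\|+\tilde S_n,\qquad\tilde S_n=\log\frac{\|\tilde g_n\cdots\tilde g_1v\|}{\|v\|}.
\]
By Proposition \ref{FCLT}, $\tilde S_n/\sqrt n$ is tight, uniformly in $v$. For $K'>0$,
\[
\PP_v(|S_n|\le K\sqrt n)\le\PP_v(|\tilde S_n|>K'\sqrt n)+\sup_z\PP\Big(\Big|z+\sum_{k=1}^n\log\|g_k\|\Big|\le(K+K')\sqrt n\Big).
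\]
Since \textbf{C5} fails, the last term tends to $0$ by \eqref{Esseen}. Letting $n\to\infty$ and then $K'\to\infty$ proves \eqref{spread}.\qed

\section{Appendix}

\subsection{The first moment cannot be lowered}

\begin{proposition}
There is a proximal law $\mu$ on $GL(2,\RR)$ satisfying \textbf{C2--C5}, with $\|g_1\|$ constant and $\log N(g_1)\in L^b$ for all $b<1$, such that \eqref{i1} and \eqref{i2} do not both hold for any $v\in\BB^c$ and any positive $V(v)$, $\sigma$.
\end{proposition}

\begin{proof}
Let $a_j=\operatorname{diag}(1,e^{-2^j})$ and $b_j=\operatorname{diag}(e^{-2^j},1)$. Let $\mu_0$ be one half of the Haar probability measure of $SO(2)$, plus masses $2^{-j-2}$ at each of $a_j$ and $b_j$, $j\ge1$. This law is strongly irreducible and proximal. Under it, $\|g\|=1$ and $\mu_0(\log N(g)>r)\le c/r$.

We check that its exponent $\gamma_0\in[-\infty,0]$ is finite. Start from a uniformly distributed direction and cut the product after each rotation. Each block is a product $D$ of a geometric number $l$ of diagonal matrices, followed by a rotation. It acts on a uniform direction independent of $D$ and of the earlier blocks, so the increments of $\log\|G_nv\|$ over the blocks are i.i.d. The inequality $-\log\|D\|>r$ requires two distinct factors with $\log N>r/l$. Given $l$, this has probability at most $cl^4/r^2$. Thus $\log\|D\|$ is integrable. For the direction of angle $\theta$, the increment is at least $\log\|D\|+\log\min\{|\cos\theta|,|\sin\theta|\}$. The law of large numbers gives $\gamma_0>-\infty$.

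Let $\mu$ be the image of $\mu_0$ under $g\mapsto e^{-\gamma_0}g$. It satisfies \textbf{C2--C5}. Since $a_jb_j=e^{-2^j}I$, the law $\mu*\mu$ is a mixture in which one component, of positive weight, is the law of $e^{-2\gamma_0-T}I$ with $\PP(T=2^j)=3\cdot4^{-j}$. Here $\EE T^2=\infty$. Group the factors of $G_n$ in pairs. Condition on which pairs come from this component and on all the other factors. Scalar matrices commute with everything, so $S_n$ becomes a constant minus a sum of independent copies of $T$. Their number exceeds $n/c$ with probability tending to $1$. Now \eqref{Esseen} gives \eqref{spread}, and Lemma \ref{Lfail} applies.
\end{proof}

\subsection{Irreducibility is not enough}
Let $\mu$ be uniform on $\operatorname{diag}(2,\frac12)$, its inverse, and the rotation by a right angle. It is irreducible. It also satisfies \textbf{C3}, because $\log\|G_n\|$ is the modulus of a martingale with bounded increments, and it satisfies \textbf{C1}, \textbf{C4}, \textbf{C5} and \textbf{C6}. The quantity $|v_1v_2|$ is invariant under the walk. Hence $\tau_v=\infty$ as soon as $2|v_1v_2|>1$.

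\subsection{The rate cannot be improved}
Let $g_1=e^Tk$, where $k$ is Haar distributed on $O(d)$ and $T$ is an independent centered non-degenerate real variable. Then $S_n-y$ is a sum of $n$ independent copies of $T$. If $T=\pm1$, then for a fixed $v$ the law of $S_n$ on $\{\tau>n\}$ has atoms of order $1/n$, whereas $u_t$ is continuous in $t$. So $\ee_n$ cannot be $o(n^{-1/2})$, even for bounded matrices. In general, putting $t=y+z\sigma\sqrt n$ in \eqref{main} and letting $y\to\infty$ shows that $\ee_n$ dominates the error in the central limit theorem for sums of copies of $T$. It is classical that the exponent $\delta/2$ for this error cannot be increased under a moment of order $2+\delta$; see \cite[Chapter 5]{Pet}.

\end{document}
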